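# Finite group actions on Euclidean spaces and subgroups of orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a finite group acting smoothly and faithfully on an acyclic 5-manifold, for instance on $\mathbb R^5$, is isomorphic to a subgroup of $O(5)$. This settles a problem left open by Guazzi, Mecchia and Zimmermann. The analogous statement is false in dimension seven: a group of order 420 acts smoothly and faithfully on $\mathbb R^7$ without being isomorphic to a subgroup of $O(7)$. It is also false in every dimension $n\ge 9$.

## 1. Introduction

The simplest way to make a finite group act on $\mathbb R^n$ is through a representation, and it is natural to ask whether diffeomorphisms produce any further groups. Is a finite subgroup of $\mathrm{Diff}(\mathbb R^n)$ always isomorphic to a subgroup of $O(n)$?

The answer is yes when the action has a fixed point, and hence, by Smith theory, for groups of prime power order. Fixed points need not exist, however. Following work of Conner and Floyd [CF], periodic diffeomorphisms without fixed points were constructed on $\mathbb R^8$ by Kister [K] and on $\mathbb R^7$ by Haynes, Kwasik, Mast and Schultz [HKMS]. The groups in these examples are cyclic, so they do not answer the question. In general, Mundet i Riera [M] proved that finite groups acting on $\mathbb R^n$ share with linear groups the existence of an abelian subgroup of bounded index.

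Guazzi, Mecchia and Zimmermann [GMZ] answered the question positively in dimensions three and four, for all acyclic manifolds. In dimension five they determined the simple groups that act and gave a list of candidates for orientation-preserving actions, but left the question open. Our first result settles it.

**Theorem 1.** *A finite group acting smoothly and faithfully on an acyclic 5-manifold is isomorphic to a subgroup of $O(5)$, and to a subgroup of $SO(5)$ if the action preserves the orientation.*

Smoothness matters here. There are topological actions of non-linear groups in dimension five [GMZ], and on spheres of all dimensions greater than five [Z]. We know of no earlier smooth example on a Euclidean space of any dimension. Our second result provides such examples.

**Theorem 2.** *For $n=7$ and for every $n\ge 9$, there is a finite group which acts smoothly and faithfully on $\mathbb R^n$ and is not isomorphic to a subgroup of $O(n)$. For $n=7$ the group can be taken of order 420.*

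**Corollary 1.** *The least $n$ for which $\mathrm{Diff}(\mathbb R^n)$ has a finite subgroup that does not embed in $O(n)$ is six or seven.*

Our methods do not decide the cases $n=6$ and $n=8$, nor the corresponding question for smooth actions on spheres.

The strategy for Theorem 1 comes from the work of Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann on cyclic branched covers of knots [BFMPZ]. They study *rotations*, that is, periodic maps with connected fixed set of codimension two. The geometry of the axis restricts the normaliser of a rotation, and in particular the involutions that invert it. These restrictions then determine the generalised Fitting subgroup.

We apply the same plan in dimension five, where an axis is an open 3-manifold instead of a circle. The restrictions on normalisers now come from a linking argument, which goes back to Smith's study of maps of period $pq$ [Sm], and from Davis's theory of reflection groups [D1, D2]. The classification of finite simple groups enters only through [GMZ].

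The example in Theorem 2 uses fixed sets of codimension four, to which these restrictions do not apply. Its construction adapts the self-map of a join introduced in [CF], with graphs in place of circles.

Section 2 outlines the argument. Section 3 treats rotations and Section 4 the purely algebraic facts. The two theorems are proved in Sections 5 and 6.

## 2. Sketch of the proof of Theorem 1

Throughout, manifolds are smooth and connected, and actions are smooth and faithful unless they arise by restriction to a submanifold. A manifold is *acyclic* if it has the integral homology of a point. Passing to the interior, we assume that it has no boundary.

We may suppose that the group $G$ has no fixed point. If $G$ contains a reflection, the problem reduces to lower dimensions. Otherwise every non-trivial normal $p$-subgroup is a group of rotations, so the Fitting subgroup is cyclic.

A homomorphism attached to each axis shows that the layer of $G$ has trivial centre. If the layer is non-trivial, it is $A_5$ or $A_6$, and the normalisers of its Sylow subgroups determine $G$.

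The main case is that of a trivial layer. Here several commuting rotations might be inverted independently, and this would give non-linear groups. We show that an involution which is a rotation and inverts a rotation of odd order must act as a reflection on the axis of the latter. Such a reflection forces a global fixed point. It follows that $G$ has a cyclic subgroup of index at most two.

## 3. Rotations and their properties

In this section $G$ is a finite group acting on an acyclic 5-manifold $M$, with an invariant Riemannian metric.

**Remark 1.** We use the following standard facts (see [B]).

1. A subgroup fixing a point $x$ acts faithfully on $T_xM$.
2. If $P$ is a $p$-subgroup, then $M^P$ is a non-empty, properly embedded, $\mathbb Z/p$-acyclic submanifold. In particular it is connected and $H^1(M^P;\mathbb Z)=0$.
3. Both $M^P$ and its normal bundle are orientable. For odd $p$ the normal bundle has a complex structure, and for $p=2$ we have $H^1(M^P;\mathbb Z/2)=0$.
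4. Since $M^P$ is connected, the isomorphism class of the representation of $P$ on $T_xM$ does not depend on $x\in M^P$. It is therefore invariant under $N_G(P)$.

**Lemma 1.** *A subgroup of $G$ which preserves an orientable $\mathbb Z/p$-acyclic submanifold of dimension at most two has a fixed point. In particular, $N_G(P)$ has a fixed point whenever $P$ is a $p$-subgroup with $\dim M^P\le2$.*

**Proof.** The submanifold is a point, a line or a plane. Finite group actions on these are conjugate to linear ones. ∎

**Definition 1.** A *rotation group* is a cyclic $p$-subgroup $R\le G$ with $\dim M^R=3$. We call $M^R$ its *axis*. A *reflection* of a manifold $Z$ is an involution whose fixed set has a two-sided component of codimension one.

A rotation group acts faithfully by rotations on the planes normal to its axis. An element of its normaliser centralises or inverts it, according as it preserves or reverses the co-orientation of the axis.

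If $H^1(Z;\mathbb Z/2)=0$, every properly embedded hypersurface of $Z$ separates. In that case two-sidedness is automatic in Definition 1.

**Lemma 2.** *Let $R$ be a rotation group with axis $\Phi$, and let $N^+$ be the subgroup of $G$ preserving $\Phi$ and its co-orientation.*

1. *There is a homomorphism $\theta:N^+\to\mathbb R/\mathbb Z$ which is injective on $R$.*
2. *Every connected $R$-invariant submanifold $Z\subset M$ with $H^1(Z;\mathbb Z)=0$ meets $\Phi$.*

**Proof.** Since $M$ is acyclic, the Thom isomorphism gives
$$H_1(M\setminus\Phi)\cong H_2(M,M\setminus\Phi)\cong H_0(\Phi)=\mathbb Z,$$
generated by a meridian. Choose a closed 1-form $\omega$ on $M\setminus\Phi$ with period 1 on the meridian. After averaging, we may assume that $\omega$ is $N^+$-invariant. Put
$$\theta(g)=\int_y^{gy}\omega \pmod{\mathbb Z}.$$
This does not depend on the path. By invariance of $\omega$ it does not depend on $y$, and it defines a homomorphism.

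The group $R$ divides a small invariant meridian into $|R|$ arcs with equal integrals. So $\theta$ sends a generator of $R$ to an element of order $|R|$, which proves Part 1.

Suppose that $Z$ misses $\Phi$. The periods of $\omega|_Z$ are integers, hence zero, so $\omega|_Z=dh$ for some function $h$. For $g\in R$ the function $h\circ g-h$ is constant. The constant is zero because $g$ has finite order. Thus $\theta(R)=0$, contradicting Part 1. ∎

**Lemma 3.** *Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z/p$, and let $Z$ be a $\Lambda$-acyclic manifold. If $W$ is a finite group generated by reflections of $Z$, then $Z^W$ is non-empty and $\Lambda$-acyclic.*

**Proof.** We have $H^1(Z;\mathbb Z)=0$, so a connected two-sided fixed hypersurface separates $Z$. The reflection exchanges the two sides, and so has no other fixed points.

We can therefore apply the following results of Davis [D1, D2]. Let $Q$ be the closure of a component of the complement of all reflecting hypersurfaces, and let $S$ be the set of reflections in the walls of $Q$. Then $(W,S)$ is a Coxeter system, $Q$ is a strict fundamental domain, and
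$$H_*(Z;\Lambda)\cong\bigoplus_{w\in W}H_*(Q,Q^{S(w)};\Lambda).$$
Here $S(w)$ is the descent set of $w$, and $Q^T$ is the union of the walls of $Q$ indexed by $T\subset S$.

Since $W$ is finite, every subset of $S$ is a descent set. Hence $Q$ and all $Q^T$ with $T\ne\emptyset$ are $\Lambda$-acyclic. By induction with the Mayer–Vietoris sequence, so is the intersection of any non-empty family of walls. The intersection of all the walls is $Z^W$. ∎

The next proposition is the restriction on normalisers that we need.

**Proposition 1.** *Suppose that $G$ has no fixed point, and let $R$ be a normal rotation group with axis $\Phi$.*

1. *No element of $G$ acts on $\Phi$ as a reflection.*
2. *If $R$ has odd order, no involution $t\in G$ with $\dim M^t=3$ inverts $R$.*

**Proof.**

**Part 1.** Let $W$ be the subgroup generated by the reflections in the image of $G$ in $\mathrm{Diff}(\Phi)$, and suppose that $W\neq1$. By Lemma 3, $\Phi^W$ is a $G$-invariant $\mathbb Z/p$-acyclic submanifold of dimension at most two. If it is a surface, it is two-sided in $\Phi$ and hence orientable. By Lemma 1, $G$ has a fixed point, a contradiction.

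**Part 2.** Suppose that $t$ is such an involution. Lemma 2(2), applied to the rotation group $\langle t\rangle$ and to $Z=\Phi$, gives a point $x\in\Phi\cap M^t$.

Since $t$ inverts $R$, it acts as a reflection on the plane normal to $\Phi$ at $x$. Its $(-1)$-eigenspace in $T_xM$ has dimension two, so its $(-1)$-eigenspace in $T_x\Phi$ has dimension one. The component $\Sigma$ of $\Phi\cap M^t$ through $x$ is thus a surface.

As $M^t$ is a $\mathbb Z/2$-acyclic 3-manifold, $\Sigma$ is two-sided in $M^t$ and therefore orientable. Since $\Phi$ is orientable, $\Sigma$ is also two-sided in $\Phi$. So $t$ acts on $\Phi$ as a reflection, contradicting Part 1. ∎

## 4. Group theoretical results

We write $O_p(G)$ for the largest normal $p$-subgroup of a finite group $G$. The *Fitting subgroup* $F(G)$ is the product of the groups $O_p(G)$. The *layer* $E(G)$ is the product of the subnormal quasisimple subgroups. These two subgroups commute, the centre of $E(G)$ lies in $F(G)$, and the product $F(G)E(G)$ contains its own centraliser [Su, Chapter 6].

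**Lemma 4.** *A finite group with a cyclic subgroup of index at most two embeds in $SO(4)$.*

**Proof.** Inducing a faithful character of the cyclic subgroup gives a faithful unitary representation of degree at most two. ∎

The group used in Theorem 2 is
$$\Gamma=(\mathbb Z/5\times\mathbb Z/3\times\mathbb Z/7)\rtimes\langle g\rangle,$$
where $g$ has order four, acts on $\mathbb Z/5$ as multiplication by 2, inverts $\mathbb Z/3$ and centralises $\mathbb Z/7$. It has order 420.

**Proposition 2.**

1. *A real representation of $\Gamma$ which is faithful on $\mathbb Z/105$ has degree at least 8.*
2. *For $k\ge2$, a faithful real representation of $\Gamma\times S_{k+1}$ has degree at least $8+k$.*

**Proof.**

**Part 1.** Consider the characters $(\chi_5,\chi_3,\chi_7)$ of $\mathbb Z/105$ which occur in the complexification. They form a set invariant under $g$ and under inversion.

Suppose that $\chi_5\ne1$ and $(\chi_3,\chi_7)\ne(1,1)$ for one of them. Its $g$-orbit has four elements. The only non-trivial power of $g$ inverting $\chi_5$ is $g^2$, which fixes $\chi_3$ and $\chi_7$. So the inverse character lies in a second orbit, and there are at least eight characters.

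Otherwise the four characters $(\chi_5,1,1)$ with $\chi_5\neq1$ occur, and all the others have $\chi_5=1$. If one of the latter has both $\chi_3\ne1$ and $\chi_7\neq1$, it gives four more characters. If not, faithfulness gives two characters $(1,\chi_3,1)$ and two characters $(1,1,\chi_7)$. In each case there are at least eight.

**Part 2.** The group $S_{k+1}$ has a unique minimal normal subgroup. So a faithful representation $V$ contains a faithful irreducible representation $\sigma$ of $S_{k+1}$. It is classical that $\sigma$ is absolutely irreducible and has degree at least $k$.

Write $V=V'\oplus(\sigma\otimes U)$, where $U$ is a representation of $\Gamma$ of degree $u\ge1$. Then $\mathbb Z/105$ acts faithfully on $V'\oplus U$. If $u=1$, it acts trivially on $U$, so $\dim V'\ge8$ and $\dim V\ge 8+k$. If $u\ge2$, then $\dim V\ge(8-u)+ku\ge8+k$. ∎

## 5. Proof of Theorem 1

We use two published results.

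**Theorem 3** ([GMZ]).

1. *For $n=3$ or $4$, a finite group acting smoothly and faithfully on an acyclic $n$-manifold is isomorphic to a subgroup of $O(n)$.*
2. *The only non-abelian finite simple groups acting smoothly and faithfully on an acyclic 5-manifold are $A_5$ and $A_6$.*

Let $G$ act on the acyclic 5-manifold $M$. By Remark 1(1), we may assume that $G$ has no fixed point.

**Case 1. $G$ contains a reflection.**

Let $W$ be the normal subgroup generated by all reflections. By Lemmas 3 and 1, $M^W$ is an acyclic submanifold of dimension three or four.

If the dimension is four, then $W$ has order two and $G=W\times G_0$, where $G_0$ preserves the two sides of $M^W$. The group $G_0$ acts faithfully on $M^W$. By Theorem 3, $G$ embeds in $O(1)\times O(4)$.

If the dimension is three, then $W$ is a dihedral reflection group of order $2k$, with $k\geq 2$. Its $2k$ chambers are cyclically adjacent, and $G$ permutes them preserving adjacency. This gives a homomorphism $G\to O(2)$. An element of its kernel which is the identity on $M^W$ preserves each of the $2k$ sectors of a normal plane, so it is trivial. Applying Theorem 3 to $M^W$, we embed $G$ in $O(2)\times O(3)$.

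From now on $G$ contains no reflection.

**Claim 1.** *Every non-trivial $O_p(G)$ is a rotation group. The layer $E(G)$ is trivial or isomorphic to $A_5$ or $A_6$.*

**Proof.** The fixed set of $O_p(G)\neq1$ has dimension at least three by Lemma 1. It does not have dimension four, as there are no reflections. So $O_p(G)$ acts faithfully on a normal plane, without reflections, and is a rotation group.

The layer is perfect. It therefore preserves the co-orientation of the axis of $O_p(G)$ and lies in the kernel of the homomorphism $\theta$ of Lemma 2. Hence $E(G)\cap O_p(G)=1$ for all $p$, and $E(G)$ has trivial centre. By Theorem 3 it is a direct product of copies of $A_5$ and $A_6$.

If there were two factors, $G$ would contain $A_4\times A_4$. The non-trivial characters of the normal subgroup $(\mathbb Z/2)^4$ of this group form orbits of sizes 3, 3 and 9. An invariant faithful representation of $(\mathbb Z/2)^4$ thus has degree at least six, contradicting Remark 1(4). ∎

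We write $\Phi_p$ for the axis of $O_p(G)$ when this group is non-trivial.

**Case 2. $E=E(G)$ is non-trivial.**

This case overlaps with the analysis in [GMZ]. We give the argument because orientation-reversing elements are allowed here.

Let $C=C_G(E)$. If $C\ne1$, a minimal normal subgroup of $G$ contained in $C$ is abelian, so some $O_p(G)\le C$ is non-trivial. Any subgroup which contains $C$ and fixes a point $x$ then preserves a plane in $T_xM$, namely the plane normal to $\Phi_p$. We use this twice.

*Suppose that $E\cong A_6$.* Let $P\cong(\mathbb Z/3)^2$ be a Sylow 3-subgroup of $E$, and put $N=N_G(P)$. A faithful five-dimensional real representation of $P$ involves exactly four non-trivial complex characters. So $M^P$ is a line, and $N$ fixes a point $x$.

An element of order four in $N\cap E$ permutes these four characters transitively. Thus $T_xM$ is the sum of a line and an irreducible four-dimensional representation of $N$. It has no invariant plane, so $C=1$ and $G\le\mathrm{Aut}(A_6)$.

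In both $PGL_2(9)$ and $M_{10}$, the normaliser of $P$ is transitive on the eight non-trivial characters of $P$. By Remark 1(4), $G$ contains neither group. Therefore $G$ is $A_6$ or $S_6$. Both embed in $SO(5)$, by the standard representation of $S_6$ twisted by the sign.

*Suppose that $E\cong A_5$.* If $C=1$, then $G\le S_5\le SO(5)$. Assume that $C\ne1$.

If $G/C\cong S_5$, let $P\le E$ have order five. Then $N_G(P)$ is transitive on the four non-trivial characters of $P$. As before, $N_G(P)$ fixes a point and preserves no tangent plane there, a contradiction. Hence $G=A_5\times C$.

Let $V$ be the Klein four-group in $A_4\le A_5$. Its three non-trivial characters have the same multiplicity in the tangent representation, and this multiplicity must be one. So $\dim M^V=2$, and $A_4\times C$ fixes a point $x$ by Lemma 1.

Write $T_xM=U\oplus T_xM^V$. The three-dimensional summand $U$ is absolutely irreducible under $A_4$, so $C$ acts on it by $\pm1$. Thus $C$ embeds in $\{\pm1\}\times O(2)$, and $G$ embeds in
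$$SO(3)\times\{\pm1\}\times O(2)=O(3)\times O(2).$$
If the action preserves the orientation, the image lies in $SO(5)$.

**Case 3. $E(G)$ is trivial.**

Now $F(G)$ is cyclic and equal to its own centraliser. Every element of $G$ centralises or inverts each $O_p(G)$, so $G/F(G)$ is an elementary abelian 2-group. Let $S$ be a Sylow 2-subgroup of $G$. Then $G=F(G)S$ and $S/O_2(G)\cong G/F(G)$.

**Claim 2.** *The index of $F(G)$ in $G$ is at most two.*

**Proof.** Otherwise $S/O_2(G)$ contains a Klein four-group $V$. For each odd $p$, the group $V$ acts on $O_p(G)$ through a character with values $\pm1$. Hence some involution of $V$ centralises $O_p(G)$. We shall find a fixed point of $G$.

*Suppose that $O_2(G)=1$.* Then $V\le S$, and every involution $t\in V$ inverts some non-trivial $O_p(G)$. By Proposition 1(2) and the absence of reflections, $\dim M^t\le2$. The tangent representation at a point of $M^V$ gives
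$$2\operatorname{codim}M^V=\sum_{t\in V\setminus\{1\}}\operatorname{codim}M^t\ge9 .$$
So the connected manifold $M^V$ is a single point $x$.

Given an odd $p$, choose an involution $t\in V$ centralising $O_p(G)$. By Lemma 1, the subgroup $O_p(G)V$ of $C_G(t)$ has a fixed point, which must be $x$. The abelian group $S$ also fixes $x$. Hence $G$ fixes $x$.

*Suppose that $O_2(G)\neq1$.* The pointwise stabiliser of $\Phi_2$ in $G$ is normal. It is cyclic, since it acts on a normal plane without reflections. Its Sylow 2-subgroup is therefore $O_2(G)$, and $V$ acts faithfully on the $\mathbb Z/2$-acyclic 3-manifold $\Phi_2$.

By Smith theory, $V$ has a fixed point $x\in\Phi_2$. By Proposition 1(1), no element of $V$ acts on $\Phi_2$ as a reflection. So $V$ acts on $T_x\Phi_2$ by the half-turns about three orthogonal axes. By Smith theory again, $\Phi_2^V=\{x\}$, and each involution of $V$ fixes a line in $\Phi_2$ passing through $x$.

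For odd $p$, the group $O_p(G)$ preserves one of these three lines. Having odd order, it fixes that line pointwise, and so it fixes $x$. The group $S$ fixes $x$ because $S/O_2(G)$ is abelian. Again $G$ fixes $x$.

Both alternatives contradict the assumption that $G$ has no fixed point. ∎

By Claim 2 and Lemma 4, $G$ embeds in $SO(4)$. Since Case 1 does not occur for orientation-preserving actions, both assertions of Theorem 1 are proved. ∎

## 6. Proof of Theorem 2

It suffices to construct a smooth faithful action of $\Gamma$ on $\mathbb R^7$. Indeed, for $k\ge2$ the group $\Gamma\times S_{k+1}$ then acts on $\mathbb R^7\times\mathbb R^k$, through the standard representation on the second factor. Proposition 2 shows that these groups do not embed in $O(7)$ and $O(7+k)$, respectively.

We obtain $\mathbb R^7$ by removing an invariant compact set from a linear action on $S^7$.

### 6.1. A linear action on the 7-sphere

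The quotient $\Gamma_1=\Gamma/(\mathbb Z/21)$ is the affine group of $\mathbb F_5$, which is sharply 2-transitive on five points. Let $V_1\subset\mathbb R^5$ be the sum-zero subspace of its permutation representation, and let $\Sigma_1$ be the unit sphere of $V_1$.

The elements of order five have no fixed point on $\Sigma_1$. Each of the five involutions fixes a circle, and $\Gamma_1$ acts freely on the complement of these circles. Let $v_0,\dots,v_4\in\Sigma_1$ be the orbit of the unit vector in the direction $(4,-1,-1,-1,-1)$. These points lie on the five circles and form a copy of the $\Gamma_1$-set $\mathbb F_5$.

The quotient $\Gamma_2=\Gamma/(\mathbb Z/5)$ has order 84. It is the product of the binary dihedral group of order 12 and $\mathbb Z/7$. Let it act on $V_2=\mathbb C^2$, the first factor through $SU(2)$ and the second by scalars. This action is free on the unit sphere $\Sigma_2$.

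The group $\Gamma$ acts faithfully on the unit sphere $S^7=\Sigma_1*\Sigma_2$ of $V_1\oplus V_2$. The fixed set of $\mathbb Z/21$ is $\Sigma_1$ and that of $\mathbb Z/5$ is $\Sigma_2$. An element outside $\mathbb Z/5$ fixes no non-zero vector of $V_2$, so the action is free on $S^7\setminus(\Sigma_1\cup\Sigma_2)$.

### 6.2. An equivariant null-homotopic map

For a finite set $\Omega$, let $K(\Omega)$ be the graph with vertex set $\Omega$ and one oriented edge $e_{xy}$ from $x$ to $y$ for each ordered pair $x\ne y$.

**Lemma 5.** *Let a finite group $H$ act on $\Omega$, freely on ordered pairs of distinct elements. For every integer $a\equiv1\pmod{|\Omega|}$, there is an equivariant cellular self-map of $K(\Omega)$ which fixes the vertices and induces multiplication by $a$ on $H_1$.*

**Proof.** Put $m=|\Omega|$. Define an equivariant map on cellular chains $s:C_0\to C_1$ by $s(y)=\sum_{x\ne y}e_{xy}$. Then $\partial s(y)=my-\sum_{x\in\Omega}x$, and so $\partial s\partial=m\partial$. The equivariant endomorphism
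$$\varphi=\mathrm{id}+\frac{a-1}{m}\,(m\cdot\mathrm{id}-s\partial)$$
of $C_1$ satisfies $\partial\varphi=\partial$, and it is multiplication by $a$ on cycles.

Choose one edge $e_{xy}$ in each orbit. Since the graph is connected, the chain $\varphi(e_{xy})$ is represented by an edge path from $x$ to $y$. Send the edge to this path. The group acts freely on the edges, so the map extends equivariantly. ∎

Let $A=K(\mathbb F_5)$, with the action of $\Gamma_1$, and let $B=K(\Gamma_2)$, with the action of $\Gamma_2$ by left multiplication. Since
$$-84\equiv1\pmod 5\qquad\text{and}\qquad 85\equiv1\pmod{84},$$
Lemma 5 gives equivariant self-maps $f_A$ and $f_B$ inducing multiplication by $-84$ on $H_1(A)$ and by $85$ on $H_1(B)$.

Let $Y=A*B$, with the diagonal action of $\Gamma$. This is a finite 3-dimensional complex. The action is free on $Y\setminus(A\cup B)$, because the stabiliser of any point of $B$ is $\mathbb Z/5$, which acts freely on $A$.

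**Proposition 3.** *There is a null-homotopic equivariant map $f:Y\to Y$ fixing the vertices of $A$.*

**Proof.** Write the points of $Y$ as $[x,y,t]$, where $[x,y,0]=x\in A$ and $[x,y,1]=y\in B$. Following [CF], put
$$f[x,y,t]=\begin{cases}[f_A(x),\,y,\,3t],&0\le t\le\frac13,\\[2pt] [x,\,y,\,2-3t],&\frac13\le t\le\frac23,\\[2pt] [x,\,f_B(y),\,3t-2],&\frac23\le t\le1.\end{cases}$$
This map is continuous and equivariant, and it restricts to $f_A$ on $A$. On $H_3(Y)\cong H_1(A)\otimes H_1(B)$ it induces
$$(f_A)_*\otimes1-1\otimes1+1\otimes(f_B)_*=-84-1+85=0 .$$
As a join of two connected graphs, $Y$ is homotopy equivalent to a wedge of 3-spheres. By the Hurewicz theorem, $f$ is null-homotopic. ∎

### 6.3. Removing an invariant compact set

Call an equivariant map $u:Y\to S^7$ *admissible* if it sends each vertex $i$ of $A$ to $v_i$. Admissible maps exist. Indeed, equivariant maps $A\to\Sigma_1$ and $B\to\Sigma_2$ can be defined one free orbit of edges at a time, and we may take their join. If $u$ is admissible, so is $u\circ f$.

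Since $2+3<7$, we can choose a sequence of smooth maps $\delta_j:D^2\to S^7\setminus(\Sigma_1\cup\Sigma_2)$ which is dense in the space of continuous maps $D^2\to S^7$.

**Lemma 6.** *For every $j$, an admissible map can be uniformly approximated by admissible embeddings whose images miss $\delta_1(D^2),\dots,\delta_j(D^2)$.*

**Proof.** Equivariance forces $u(A)\subset\Sigma_1$ and $u(B)\subset\Sigma_2$. We apply general position in three steps. In each step the relevant group acts freely on the part of $Y$ being moved. Equivariant maps on that part are then sections of a bundle over its quotient, so ordinary general position applies. On a non-compact part we use perturbations that tend to zero towards its frontier.

First, push the open edges of $A$ off the five singular circles in $\Sigma_1$. Then make the induced map into the quotient of the free part of $\Sigma_1$ injective. Both moves are possible because $1+1<3$.

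Second, make the induced map $B/\Gamma_2\to\Sigma_2/\Gamma_2$ injective. These first two changes extend to a small equivariant change of $u$ on $Y$.

Third, push the 3-dimensional polyhedron $Y\setminus(A\cup B)$ off $\Sigma_1\cup\Sigma_2$ and off the translates of the given discs. Then make the induced map into the quotient of the free part of $S^7$ injective. Both moves are possible because $3+3<7$.

The resulting map is continuous, equivariant and injective. Since $Y$ is compact, it is an embedding. ∎

We now construct admissible embeddings $u_i$ and compact invariant neighbourhoods $N_i$ of $u_i(Y)$. Start with any admissible embedding $u_1$ and any such $N_1$.

Given $u_i$ and $N_i$, the map $u_i\circ f$ is null-homotopic in $\operatorname{int}N_i$ by Proposition 3. By Lemma 6, we can approximate it by an admissible embedding $u_{i+1}$ which is still null-homotopic in $\operatorname{int}N_i$ and misses the discs $\delta_1,\dots,\delta_i$.

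The image $u_{i+1}(Y)$ is a compact absolute neighbourhood retract. A sufficiently small closed metric neighbourhood $N_{i+1}$ of it can therefore be deformed into it within $\operatorname{int}N_i$. We obtain the following properties:

- $N_{i+1}\subset\operatorname{int}N_i$, and this inclusion is null-homotopic;
- $N_{i+1}$ misses the discs $\delta_1,\dots,\delta_i$.

Put $X=\bigcap_iN_i$ and $M=S^7\setminus X$. The set $X$ is non-empty, compact and invariant, and it misses all the discs $\delta_j$. Thus $M$ is a non-empty invariant open subset of $S^7$, on which $\Gamma$ acts smoothly and faithfully.

**Claim 3.** *The manifold $M$ is diffeomorphic to $\mathbb R^7$.*

**Proof.** The reduced Čech cohomology of $X$ is the direct limit of that of the $N_i$, so it vanishes. By Alexander duality, $M$ is acyclic.

Let $O\subset S^7$ be open, and let $\gamma$ be a loop in $O\setminus X$ which bounds a singular disc in $O$. Approximate this disc by some $\delta_j$. If the approximation is close enough, $\delta_j(D^2)$ lies in $O\setminus X$ and its boundary is homotopic to $\gamma$ in $O\setminus X$. So $\gamma$ is null-homotopic in $O\setminus X$.

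Taking $O=S^7$ shows that $M$ is simply connected, and hence contractible.

Now let $L\subset M$ be compact, and choose $i$ with $N_i\cap L=\emptyset$. The set $\operatorname{int}N_{i+1}\setminus X$ has compact complement in $M$. Every loop in it is null-homotopic in $\operatorname{int}N_i$, and therefore in $\operatorname{int}N_i\setminus X\subset M\setminus L$. So $M$ is simply connected at infinity.

A contractible open manifold of dimension $n\ge5$ which is simply connected at infinity is homeomorphic to $\mathbb R^n$ [St, Si]. In these dimensions $\mathbb R^n$ has a unique smooth structure [St]. ∎

This completes the proof of Theorem 2. Corollary 1 follows from Theorems 1, 2 and 3, together with the classical cases $n\le2$. ∎
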